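\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathds{1}}
\newcommand{\blt}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tD}{\mathtt{D}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tF}{\mathtt{F}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclarePairedDelimiterX\braket[2]{\langle}{\rangle}{#1\delimsize\vert #2}

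\title{Short proofs of the normal forms for GKLS-generators\\ with invariant subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasenöhrl and Caro determined the GKLS-generators and CP-maps that leave a
weakly closed *-algebra $\Al$ invariant: for approximately finite-dimensional
$\Al$ they reduced generators to CP-maps, and for atomic $\Al$ they gave normal
forms for both. We give short, self-contained proofs of these results in their
full generality. First, we normalize the generator so that its CP part drops
out of a single linear identity. This removes the dissipation form and the
double Haar integral from the argument, and for atomic $\Al$ it removes all
averaging and compactness. Second, we read off the normal form for CP-maps from
the matrix elements of the given Stinespring operator, without dilation theory.
We also restore some off-diagonal terms that are missing from the printed normal
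form for generators.
\end{abstract}

\section{Introduction}

Markovian evolutions of open quantum systems are modelled by semigroups
$(e^{tL})_{t\ge0}$ of normal completely positive (CP) maps on $\blt(\Hs)$. In
the norm-continuous case, their generators are exactly the
\emph{GKLS-generators} \cite{GKS,Lindblad}
\begin{equation}\label{eq:gkls}
  L(X)=V^\dagger(X\otimes\one_\tE)V-K^\dagger X-XK,
\end{equation}
where $V\in\blt(\Hs;\Hs\otimes\Hs_\tE)$ and $K\in\blt(\Hs)$.

Which pairs $(V,K)$ satisfy $L(\Al)\subseteq\Al$ for a given weakly closed
*-algebra $\Al$? Hasenöhrl and Caro \cite{HC} answered this question for atomic
$\Al$, and so unified results on semicausal semigroups, decoherence-free
subalgebras, maximal abelian subalgebras and fixed points of channels. Their
proof has three stages. For approximately finite-dimensional $\Al$, they first
integrate a trilinear dissipation form over two unitary groups and take an
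iterated limit, which extracts from $V$ an operator $A$ whose CP-map preserves
$\Al$. With this known, a further average determines the form of $K$. For atomic
$\Al$, they finally factorize the blocks of $A$ by comparing Stinespring
dilations, following Eggeling, Schlingemann and Werner \cite{ESW} (see
\cite{Piani} for a finite-dimensional alternative).

Our main observation is that the first stage is unnecessary. If $A$ has average
zero, then its CP-map contributes nothing to the average of $U^\dagger L(U)$,
whether or not it preserves $\Al$. So the form of $K$ can be found first, and
the statement about $A$ follows by subtraction. For atomic $\Al$, compression by
minimal projections does the job of the average. The third stage reduces to one
identity between matrix elements. We assume no result of \cite{HC}, and we use
neither the Christensen--Evans theorem \cite{CE} nor any theorem on derivations
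or dilations.

Several ingredients come from earlier work. Lemma~\ref{lem:shift} is the
calculation behind the easy direction in \cite{HC}, and the choice of $B$ in the
proof of Theorem~\ref{thm:afd} is also made there. Averaging $L(U^\dagger)U$ is
Lindblad's device \cite{Lindblad}; see also \cite[Theorem~3.4]{DDR}. Its
rank-one counterpart appears in proofs of Eq.~\eqref{eq:gkls}, for instance in
\cite[Theorem~3.14]{Fagnola} and \cite[Theorem~3.3]{AZ}. Our normalizations are
operator-valued versions of the trace conditions in \cite{GKS,vomEnde}. The
identity between matrix elements has the form of the Knill--Laflamme conditions
\cite{KL}, and we get isometries from it by matching inner products, as one does
in proving uniqueness of Stinespring dilations.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:afd},
\ref{sec:cp} and \ref{sec:atomic} prove the characterizations stated in the
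sections of \cite{HC} with the same numbers. Section~\ref{sec:appl} specializes
the construction to two examples, and Section~\ref{sec:concl} concludes.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Functional analysis:}
Hilbert spaces are complex and separable, and $\blt(\Hs_1;\Hs_2)$ is the space
of bounded operators from $\Hs_1$ to $\Hs_2$. We write SOT and WOT for the strong
and weak operator topologies. Every bounded sequence of operators has a
WOT-convergent subsequence. Taking adjoints and multiplying by a fixed operator
are WOT-continuous. For $T\in\blt(\Hs)$ we write $T=\re T+\iu\im T$ with $\re T$
and $\im T$ self-adjoint.

\paragraph{CP-maps and GKLS-generators:}
We suppress the identity of the environment: if $T$ maps into
$\Hs\otimes\Hs_\tE$ and $X$ is defined on $\Hs$, then
\[
  XT:=(X\otimes\one_\tE)T,
\]
and likewise for adjoints. Thus a normal CP-map has a \emph{Stinespring
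representation} $\Phi(X)=V^\dagger XV$. Given an orthonormal basis
$\{\ket n\}_{n\in N}$ of $\Hs_\tE$, the \emph{components} of $T$ are
$t_n=(\one\otimes\bra n)T$. Taking components is a bijection from bounded
operators onto the families for which $\sum_n t_n^\dagger t_n$ SOT-converges, and
\begin{equation}\label{eq:components}
  S^\dagger XT=\sum_{n\in N}s_n^\dagger Xt_n \qquad\text{(SOT)}.
\end{equation}
For $S=T=V$ this is a \emph{Kraus representation} of $\Phi$.

\paragraph{Weakly closed *-algebras:}
Let $\Al\subseteq\blt(\Hs)$ be a WOT-closed *-subalgebra, with commutant $\Al'$.
It need not contain $\one$, but it has a unit $\Pi$, which is an orthogonal
projection \cite[Proposition~5.1.8]{KR}. Let $P_0\in\blt(\Hs;\Hs_0)$ be the
projection onto $\Hs_0=\ker\Pi$. Then $\one=P_0^\dagger P_0+\Pi$, and $P_0X=0$
and $XP_0^\dagger=0$ for $X\in\Al$.

We say that $B\in\blt(\Hs;\Hs\otimes\Hs_\tE)$ \emph{commutes} with
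$X\in\blt(\Hs)$ if $XB=BX$. This means that each component of $B$ commutes with
$X$, so it is a WOT-closed condition in $B$ and in $X$ separately. If $B$
commutes with $\Al$, then taking adjoints gives $B^\dagger X=XB^\dagger$ for
$X\in\Al$, and hence $B^\dagger B\in\Al'$.

The algebra $\Al$ is \emph{approximately finite-dimensional (AFD)} if it is the
WOT-closure of the union of finite-dimensional *-subalgebras
$\Al_1\subseteq\Al_2\subseteq\cdots$. It is \emph{atomic} if, up to a unitary,
\begin{equation}\label{eq:atomic}
  \Hs=\Hs_0\oplus\bigoplus_{i\in I}(\Hs_{\tA_i}\otimes\Hs_{\tB_i}),\qquad
  \Al=0\oplus\bigoplus_{i\in I}\big(\blt(\Hs_{\tA_i})\otimes\one_{\tB_i}\big),
\end{equation}
with $I$ countable and all $\Hs_{\tA_i}$, $\Hs_{\tB_i}$ nonzero. In that case
$P_i\in\blt(\Hs;\Hs_{\tA_i}\otimes\Hs_{\tB_i})$ denotes the projection onto the
$i$-th summand, and we put $\iota_i(Y)=P_i^\dagger(Y\otimes\one_{\tB_i})P_i$. The
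elements of $\Al$ are the SOT-sums $\sum_i\iota_i(Y_i)$ with
$\sup_i\|Y_i\|<\infty$.

\section{Results}

\subsection{GKLS-generators with invariant *-algebra}\label{sec:afd}

We begin with a change of $V$ and $K$ that does not affect the restriction of
$L$ to $\Al$.

\begin{lemma}\label{lem:shift}
Let $\Al\subseteq\blt(\Hs)$ be a weakly closed *-algebra and let $L$ be given by
Eq.~\eqref{eq:gkls}. Suppose that
\begin{equation}\label{eq:form}
  V=P_0^\dagger V_0+A+B,\qquad
  K=B^\dagger A+\tfrac12B^\dagger B+\kappa+\iu H+P_0^\dagger K_0,
\end{equation}
where $V_0\in\blt(\Hs;\Hs_0\otimes\Hs_\tE)$, $K_0\in\blt(\Hs;\Hs_0)$,
$A,B\in\blt(\Hs;\Hs\otimes\Hs_\tE)$, $\kappa\in\blt(\Hs)$, the operator $B$
commutes with $\Al$, and $H\in\Al'$ is self-adjoint. Then
\begin{equation}\label{eq:restricted}
  L(X)=A^\dagger XA-\kappa^\dagger X-X\kappa\qquad\text{for all }X\in\Al.
\end{equation}
In particular, if $\kappa\in\Al$, then $L(\Al)\subseteq\Al$ is equivalent to
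$A^\dagger\Al A\subseteq\Al$.
\end{lemma}

\begin{proof}
For $X\in\Al$, the terms containing $P_0$ vanish and those containing $H$ cancel.
What remains is
\begin{align*}
  V^\dagger XV&=A^\dagger XA+A^\dagger BX+XB^\dagger A+B^\dagger BX,\\
  K^\dagger X+XK&=\kappa^\dagger X+X\kappa+A^\dagger BX+XB^\dagger A+B^\dagger BX.
\end{align*}
Subtracting gives Eq.~\eqref{eq:restricted}.
\end{proof}

Given $V$ and $K$, take \emph{any} $B$ and $H$ as in the lemma with $\Pi B=B$ and
$\Pi H=H$. Then Eq.~\eqref{eq:form} holds with
\begin{equation}\label{eq:solve}
\begin{aligned}
  V_0&:=P_0V, &\qquad A&:=\Pi V-B,\\
  K_0&:=P_0K, & \kappa&:=\Pi K-B^\dagger A-\tfrac12B^\dagger B-\iu H,
\end{aligned}
\end{equation}
and we have $\Pi A=A$ and $\Pi\kappa=\kappa$. So the only task is to choose $B$
and $H$ such that $\kappa\in\Al$.

\begin{theorem}[{\cite[Section~3.1]{HC}}]\label{thm:afd}
Let $\Al\subseteq\blt(\Hs)$ be an AFD weakly closed *-algebra, and let
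$L(X)=\Phi(X)-K^\dagger X-XK$ with $K\in\blt(\Hs)$ and $\Phi$ a normal CP-map on
$\blt(\Hs)$. Fix any Stinespring and Kraus representations
$\Phi(X)=V^\dagger XV=\sum_{n\in N}\phi_n^\dagger X\phi_n$. Then the following
are equivalent.
\begin{enumerate}
\item $L(\Al)\subseteq\Al$.
\item (Stinespring) $V$ and $K$ have a decomposition \eqref{eq:form} as in
  Lemma~\ref{lem:shift}, with $\kappa\in\Al$ and $A^\dagger\Al A\subseteq\Al$.
\item (Kraus) One can write
  \[
    \phi_n=P_0^\dagger v_n+a_n+b_n,\qquad
    K=\sum_n b_n^\dagger a_n+\tfrac12\sum_n b_n^\dagger b_n+\kappa+\iu H+P_0^\dagger K_0,
  \]
  with $v_n,K_0\in\blt(\Hs;\Hs_0)$, $a_n\in\blt(\Hs)$, $b_n\in\Al'$,
  $\kappa\in\Al$ and self-adjoint $H\in\Al'$, such that
  $\sum_n v_n^\dagger v_n$, $\sum_n a_n^\dagger a_n$ and $\sum_n b_n^\dagger b_n$
  SOT-converge and $\sum_n a_n^\dagger Xa_n\in\Al$ for all $X\in\Al$.
\end{enumerate}
\end{theorem}

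\noindent\textbf{Remark.} In \cite{HC}, the operators $\kappa$ and $H$ are called
$K_\Al$ and $H_{\Al'}$.

\begin{proof}
Lemma~\ref{lem:shift} gives $2\Rightarrow1$. For $1\Rightarrow2$, we first choose
$B$ and $H$, and then show that $\kappa\in\Al$.

Let $\Al_1\subseteq\Al_2\subseteq\cdots$ be as in the definition of AFD. Replacing
$\Al_m$ by $\Al_m+\mathbb C\Pi$, we may assume $\Pi\in\Al_m$. Each $\Al_m$ is
*-isomorphic to a direct sum of full matrix algebras. Let $\Gr_m\subseteq\Al_m$
be the finite group of block-diagonal signed permutation matrices. Its elements
satisfy $U^\dagger U=UU^\dagger=\Pi$, and they span $\Al_m$, because every matrix
unit is half the difference of two of them. For $T$ in $\blt(\Hs)$ or in
$\blt(\Hs;\Hs\otimes\Hs_\tE)$, put
\[
  \Av_m(T):=\frac1{|\Gr_m|}\sum_{U\in\Gr_m}U^\dagger TU .
\]
This operator has norm at most $\|T\|$, and it commutes with $\Gr_m$, hence with
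$\Al_m$. Moreover, $\Pi\,\Av_m(T)=\Av_m(\Pi T)=\Av_m(T)$, and $\Av_m(T)=\Pi T$ if
$T$ commutes with $\Al$. After passing to a subsequence, the WOT-limits
\[
  B:=\lim_m\Av_m(V),\qquad C:=\lim_m\Av_m(K)
\]
exist. They commute with every $\Al_m$, hence with $\Al$, and they satisfy
$\Pi B=B$ and $\Pi C=C$. Put $H:=\im C$ and define $V_0,K_0,A,\kappa$ by
Eq.~\eqref{eq:solve}. Then
\begin{align*}
  \Av_m(A)&=\Av_m(V)-B\;\longrightarrow\;0,\\
  \Av_m(\kappa)&=\Av_m(K)-B^\dagger\Av_m(A)-\tfrac12B^\dagger B-\iu H
   \;\longrightarrow\;S:=\re C-\tfrac12B^\dagger B .
\end{align*}
Note that $S=S^\dagger=\Pi S\in\Al'$.

Now we use $L(\Al)\subseteq\Al$. By Eq.~\eqref{eq:restricted},
\begin{equation}\label{eq:keyafd}
  \Al\ni\frac1{|\Gr_m|}\sum_{U\in\Gr_m}U^\dagger L(U)
  =\Av_m(A)^\dagger A-\Av_m(\kappa)^\dagger-\kappa\;\longrightarrow\;-(S+\kappa).
\end{equation}
Hence $S+\kappa\in\Al$. The averages $\Av_m(S+\kappa)$ then lie in $\Al$ as well,
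and they converge to $2S$. So $S\in\Al$, and therefore $\kappa\in\Al$.
Lemma~\ref{lem:shift} now gives $A^\dagger\Al A\subseteq\Al$, which proves 2.

Finally, apply $1\Leftrightarrow2$ to the Stinespring operator whose components
are the $\phi_n$. By Eq.~\eqref{eq:components}, statement 3 is statement 2 for
this operator, written in terms of the components $v_n,a_n,b_n$ of $V_0,A,B$.
\end{proof}

\subsection{CP-maps with invariant atomic algebra}\label{sec:cp}

Here there are two atomic algebras. For $\Al\subseteq\blt(\Hs_\Al)$ we keep the
notation of Eq.~\eqref{eq:atomic}. For $\Cl\subseteq\blt(\Hs_\Cl)$ we write $J$,
$\Hs_{\tC_j}$, $\Hs_{\tD_j}$, $Q_j$, $Q_0$ in place of $I$, $\Hs_{\tA_i}$,
$\Hs_{\tB_i}$, $P_i$, $P_0$.

\begin{theorem}[{\cite[Section~3.2]{HC}}]\label{thm:cp}
Let $\Al$ and $\Cl$ be atomic, let $V\in\blt(\Hs_\Cl;\Hs_\Al\otimes\Hs_\tE)$, and
put $\Phi(X)=V^\dagger XV$. Then the following are equivalent.
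\begin{enumerate}
\item $\Phi(\Al)\subseteq\Cl$.
\item $V$ is an SOT-convergent sum
  \begin{equation}\label{eq:cpform}
    V=P_0^\dagger V_0+\sum_{i\in I,\,j\in J}P_i^\dagger V_{ij}Q_j,\qquad
    V_{ij}=(\one_{\tA_i}\otimes U_{ij})(A_{ij}\otimes\one_{\tD_j}),
  \end{equation}
  with $V_0\in\blt(\Hs_\Cl;\Hs_0\otimes\Hs_\tE)$, Hilbert spaces $\Hs_{\tF_{ij}}$,
  operators $A_{ij}\in\blt(\Hs_{\tC_j};\Hs_{\tA_i}\otimes\Hs_{\tF_{ij}})$ and
  isometries
  $U_{ij}\in\blt(\Hs_{\tF_{ij}}\otimes\Hs_{\tD_j};\Hs_{\tB_i}\otimes\Hs_\tE)$
  that satisfy $U_{ik}^\dagger U_{il}=\delta_{kl}\one$ for $i\in I$ and
  $k,l\in J$.
\end{enumerate}
In 2 one can also arrange that the vectors $(Y\otimes\one_{\tF_{ij}})A_{ij}\ket c$,
with $Y\in\blt(\Hs_{\tA_i})$ and $\ket c\in\Hs_{\tC_j}$, span a dense subspace of
$\Hs_{\tA_i}\otimes\Hs_{\tF_{ij}}$.
\end{theorem}

\begin{proof}
For any $V$, the blocks $V_{ij}:=P_iVQ_j^\dagger$, with $i\in I$ and
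$j\in J\cup\{0\}$, satisfy
\begin{equation}\label{eq:blocks}
  Q_k\,\Phi(\iota_i(Y))\,Q_l^\dagger
  =V_{ik}^\dagger(Y\otimes\one_{\tB_i}\otimes\one_\tE)V_{il}.
\end{equation}
If 2 holds, the right-hand side equals
$[A_{ik}^\dagger(Y\otimes\one_{\tF_{ik}})A_{ik}]\otimes\one_{\tD_k}$ for
$k=l\in J$, and it vanishes otherwise. So $\Phi(\iota_i(Y))\in\Cl$. Since $\Phi$
is SOT-continuous on bounded sets, 1 follows by summing over $i$.

Conversely, assume 1. Taking $k=l=0$ and $Y=\one$ in Eq.~\eqref{eq:blocks} shows
that $V_{i0}=0$. For $j\in J$, $\ket a\in\Hs_{\tA_i}$ and $\ket c\in\Hs_{\tC_j}$,
call
\[
  v_{ij}(a,c):=(\bra a\otimes\one)\,V_{ij}\,(\ket c\otimes\one)
  \in\blt(\Hs_{\tD_j};\Hs_{\tB_i}\otimes\Hs_\tE)
\]
a \emph{slice} of $V_{ij}$. By Eq.~\eqref{eq:blocks} and the form of $\Cl$,
\begin{equation}\label{eq:KL}
  v_{ik}(a,c)^\dagger v_{il}(a',c')
  =(\bra c\otimes\one)\,Q_k\Phi\big(\iota_i(\ket a\bra{a'})\big)Q_l^\dagger\,
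   (\ket{c'}\otimes\one)\;\in\;\delta_{kl}\,\mathbb C\one_{\tD_k}.
\end{equation}
Fix unit vectors $\ket{d_j}\in\Hs_{\tD_j}$. Let
$\Hs_{\tF_{ij}}\subseteq\Hs_{\tB_i}\otimes\Hs_\tE$ be the closed span of the
vectors $v\ket{d_j}$, where $v$ runs over the slices of $V_{ij}$, and define
\begin{equation}\label{eq:AU}
  A_{ij}\ket c:=V_{ij}(\ket c\otimes\ket{d_j}),\qquad
  U_{ij}\big(v\ket{d_j}\otimes\ket d\big):=v\ket d .
\end{equation}
The bounded operator $A_{ij}$ maps into $\Hs_{\tA_i}\otimes\Hs_{\tF_{ij}}$,
because $(\bra a\otimes\one)A_{ij}\ket c=v_{ij}(a,c)\ket{d_j}$. For slices $v,v'$
of $V_{ij}$, the operator $v^\dagger v'$ is a scalar by Eq.~\eqref{eq:KL}, so
\[
  \braket{vd}{v'd'}=\braket{vd_j}{v'd_j}\,\braket{d}{d'} .
\]
Hence $U_{ij}$ is well defined and extends to a linear isometry on
$\Hs_{\tF_{ij}}\otimes\Hs_{\tD_j}$. For $k\ne l$, Eq.~\eqref{eq:KL} says that
$U_{ik}$ and $U_{il}$ have orthogonal ranges. Furthermore,
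\[
  (\bra a\otimes U_{ij})\big(A_{ij}\ket c\otimes\ket d\big)
  =U_{ij}\big(v_{ij}(a,c)\ket{d_j}\otimes\ket d\big)=v_{ij}(a,c)\ket d .
\]
Thus $(\one_{\tA_i}\otimes U_{ij})(A_{ij}\otimes\one_{\tD_j})$ has the same slices
as $V_{ij}$, and so equals $V_{ij}$.

Since $V_{i0}=0$, Eq.~\eqref{eq:cpform} with $V_0:=P_0V$ is the block expansion
of $V$. Its terms have mutually orthogonal ranges, so it SOT-converges in any
order. The density claim follows from
$(\ket{a'}\bra a\otimes\one)A_{ij}\ket c=\ket{a'}\otimes v_{ij}(a,c)\ket{d_j}$.
\end{proof}

\subsection{GKLS-generators with invariant atomic algebra}\label{sec:atomic}

For atomic algebras, suitable $B$ and $H$ can be written down directly, so the
next proof does not use Theorem~\ref{thm:afd}.

\begin{theorem}[{\cite[Section~3.3]{HC}}]\label{thm:atomic}
Let $\Al\subseteq\blt(\Hs)$ be atomic, decomposed as in Eq.~\eqref{eq:atomic},
and let $L$ be given by Eq.~\eqref{eq:gkls}. Then the following are equivalent.
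\begin{enumerate}
\item $L(\Al)\subseteq\Al$.
\item $V$ and $K$ are given by SOT-convergent series
  \begin{subequations}\label{eq:normal}
  \begin{align}
    V&=P_0^\dagger V_0+\sum_{i,j\in I}P_i^\dagger V^{sc}_{ij}P_j
       +\sum_{i\in I}P_i^\dagger(\one_{\tA_i}\otimes B_i)P_i,\label{eq:normalV}\\
    K&=\sum_{i,j\in I}P_i^\dagger(\one_{\tA_i}\otimes B_i^\dagger)V^{sc}_{ij}P_j
       +\frac12\sum_{i\in I}P_i^\dagger(\one_{\tA_i}\otimes B_i^\dagger B_i)P_i
       \notag\\
     &\quad+\sum_{i\in I}P_i^\dagger(K_{\tA_i}\otimes\one_{\tB_i})P_i
       +\iu\sum_{i\in I}P_i^\dagger(\one_{\tA_i}\otimes H_{\tB_i})P_i
       +P_0^\dagger K_0,\label{eq:normalK}
  \end{align}
  \end{subequations}
  where
  \begin{itemize}
  \item $V_0\in\blt(\Hs;\Hs_0\otimes\Hs_\tE)$, $K_0\in\blt(\Hs;\Hs_0)$,
    $B_i\in\blt(\Hs_{\tB_i};\Hs_{\tB_i}\otimes\Hs_\tE)$,
    $K_{\tA_i}\in\blt(\Hs_{\tA_i})$, and $H_{\tB_i}\in\blt(\Hs_{\tB_i})$ is
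    self-adjoint;
  \item $V^{sc}_{ij}=(\one_{\tA_i}\otimes U_{ij})(A_{ij}\otimes\one_{\tB_j})$ for
    Hilbert spaces $\Hs_{\tF_{ij}}$, operators
    $A_{ij}\in\blt(\Hs_{\tA_j};\Hs_{\tA_i}\otimes\Hs_{\tF_{ij}})$ and isometries
    $U_{ij}\in\blt(\Hs_{\tF_{ij}}\otimes\Hs_{\tB_j};\Hs_{\tB_i}\otimes\Hs_\tE)$
    with $U_{ik}^\dagger U_{il}=\delta_{kl}\one$ for $i,k,l\in I$.
  \end{itemize}
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} In the arXiv version of \cite{HC}, the first series in
Eq.~\eqref{eq:normalK} is printed with only the terms $i=j$. This is a slip in
expanding $B^\dagger A$: the argument given there leads to the double sum. The
terms with $i\neq j$ are needed. Let $\Al$ be the diagonal $2\times2$ matrices,
$\Hs_\tE=\mathbb C$, $V=\ket1\bra2+\one$ and $K=\ket1\bra2+\frac12\one$. Then
$L(X)=\bra1X\ket1\,\ket2\bra2$ leaves $\Al$ invariant, but $K$ is not diagonal,
as the single sum would require.

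\begin{proof}
Assume 2. Call the two series in Eq.~\eqref{eq:normalV} $A$ and $B$, and the last
two series in Eq.~\eqref{eq:normalK} $\kappa$ and $H$. Then $B$ commutes with
$\Al$, $H\in\Al'$ is self-adjoint, $\kappa\in\Al$, and Eq.~\eqref{eq:normal} is
Eq.~\eqref{eq:form} written out in blocks. Theorem~\ref{thm:cp} gives
$A^\dagger\Al A\subseteq\Al$, so 1 follows from Lemma~\ref{lem:shift}.

Conversely, assume 1. Fix unit vectors $\ket{a_i}\in\Hs_{\tA_i}$, and consider the
isometries $W_i:=P_i^\dagger(\ket{a_i}\otimes\one_{\tB_i})$ and the projections
$p_i:=W_iW_i^\dagger=\iota_i(\ket{a_i}\bra{a_i})\in\Al$. Put
\begin{equation}\label{eq:BH}
\begin{aligned}
  B_i&:=W_i^\dagger VW_i, &
  B&:=\sum_i P_i^\dagger(\one_{\tA_i}\otimes B_i)P_i,\\
  H_{\tB_i}&:=\im(W_i^\dagger KW_i), &\qquad
  H&:=\sum_i P_i^\dagger(\one_{\tA_i}\otimes H_{\tB_i})P_i .
\end{aligned}
\end{equation}
These block-diagonal sums SOT-converge, since $\|B_i\|\le\|V\|$ and
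$\|H_{\tB_i}\|\le\|K\|$. They commute with $\Al$ and satisfy $\Pi B=B$ and
$\Pi H=H=H^\dagger$. Define $V_0,K_0,A,\kappa$ by Eq.~\eqref{eq:solve}. By
construction, $p_iBp_i=p_iVp_i$ and $p_iHp_i=p_i(\im K)p_i$. Hence
\[
  p_iAp_i=0,\qquad\text{and}\qquad
  S_i:=p_i\kappa p_i=p_i\big(\re K-\tfrac12B^\dagger B\big)p_i
  \ \text{ is self-adjoint.}
\]
So for every $X\in\Al$, Eq.~\eqref{eq:restricted} gives
\begin{equation}\label{eq:keyatomic}
  \Al\ni p_iL(p_iX)=(p_iAp_i)^\dagger XA-S_i^\dagger X-p_iX\kappa
  =-S_iX-p_iX\kappa .
\end{equation}
Taking $X=p_i$ and multiplying by $p_i$ from the right shows that $-2S_i\in\Al$.
Therefore $p_iX\kappa\in\Al$ for all $X\in\Al$. Let $\ket r$ run through an
orthonormal basis of $\Hs_{\tA_i}$, and put $X_{ir}:=\iota_i(\ket{a_i}\bra r)$.
Then $\Pi=\sum_{i,r}X_{ir}^\dagger p_iX_{ir}$ in the SOT, and so
\[
  \kappa=\Pi\kappa=\sum_{i,r}X_{ir}^\dagger\,(p_iX_{ir}\kappa)\in\Al .
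\]
That is, $\kappa=\sum_i\iota_i(K_{\tA_i})$ for some $K_{\tA_i}$.
Lemma~\ref{lem:shift} now gives $A^\dagger\Al A\subseteq\Al$. Since $P_0A=0$,
Theorem~\ref{thm:cp} with $\Cl=\Al$ yields
$A=\sum_{i,j}P_i^\dagger V^{sc}_{ij}P_j$, with $V^{sc}_{ij}$ as stated. Inserting
$A$, $B$, $\kappa$ and $H$ into Eq.~\eqref{eq:form} gives Eq.~\eqref{eq:normal}.
\end{proof}

\section{Applications}\label{sec:appl}

Eqs.~\eqref{eq:solve}, \eqref{eq:AU} and \eqref{eq:BH} express the normal form
through matrix elements of $V$ and $K$. We spell this out in two cases.

\subsection{Semicausal quantum dynamical semigroups}

Let $\Al=\blt(\Hs_\tA)\otimes\one_\tB$, which is the setting of \cite{HCsemi} and
\cite[Section~4.1]{HC}, and suppose that $L(\Al)\subseteq\Al$. There is a single
block, so $V=(\one_\tA\otimes U_{11})(A_{11}\otimes\one_\tB)+\one_\tA\otimes B_1$.
For any unit vectors $\ket a\in\Hs_\tA$ and $\ket b\in\Hs_\tB$, one may take
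\begin{gather*}
  B_1=(\bra a\otimes\one)V(\ket a\otimes\one),\qquad
  H_{\tB_1}=\im\big[(\bra a\otimes\one)K(\ket a\otimes\one)\big],\\
  A_{11}=(V-\one_\tA\otimes B_1)(\one_\tA\otimes\ket b).
\end{gather*}
These formulas involve no limit, even in infinite dimensions.

\subsection{Quantum dynamical semigroups with an invariant maximal abelian subalgebra}

Let $\Al$ consist of the operators that are diagonal in an orthonormal basis
$\{\ket i\}_{i\in I}$, and put $\ket{\psi_{ij}}:=(\bra i\otimes\one_\tE)V\ket j$.
In the proof of Theorem~\ref{thm:atomic}, $B$ is then the diagonal part of $V$,
and $A$ is its off-diagonal part. That proof and Lemma~\ref{lem:shift} show that
$L(\Al)\subseteq\Al$ holds exactly when $\kappa\in\Al$ and
$A^\dagger\Al A\subseteq\Al$, that is, when
\[
  \bra iK\ket j=\braket{\psi_{ii}}{\psi_{ij}}\quad(i\ne j),\qquad
  \braket{\psi_{ij}}{\psi_{ik}}=0\quad(i,j,k\text{ pairwise distinct}).
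\]
Computing the off-diagonal entries of $L(\ket i\bra i)$ gives the same
conditions, which is an independent check of the double sum in
Eq.~\eqref{eq:normalK}.

\section{Conclusion}\label{sec:concl}

We have reproved the three characterizations of \cite{HC}, allowing non-unital
algebras, infinitely many blocks and infinite-dimensional spaces throughout. Each
proof rests on one identity: Eq.~\eqref{eq:keyafd} for AFD algebras,
Eq.~\eqref{eq:KL} for CP-maps, and Eq.~\eqref{eq:keyatomic} for generators with an
invariant atomic algebra. We have not revisited the separate question, also
treated in \cite{HC}, of how two normal forms of the same generator are related.

Lemma~\ref{lem:shift} holds for every weakly closed *-algebra. The AFD assumption
serves only to find $B$ and $H$ for which $\kappa\in\Al$, so this is the one step
that an extension of Theorem~\ref{thm:afd} to other algebras has to replace.

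\end{document}
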